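\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
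\newcommand{\ue}{\underline e}
\newcommand{\tW}{\widetilde W}
\newcommand{\PB}{\{\cdot\,,\cdot\}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Beauville systems with finite symmetry]{Algebraic integrability of Beauville systems with a finite symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the reduction of a Beauville system by a finite group is algebraic completely integrable. The group, the semisimple Lie algebra and the degree are arbitrary. For polynomial matrices with a cyclic symmetry, the criterion is a formula for the area of a Newton polygon, and we count the components of the generic fiber.
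\end{abstract}

\maketitle

\section{Introduction}

A complex integrable system is algebraic completely integrable (aci) when the components of its generic level sets are affine pieces of Abelian varieties on which the flows are linear. A basic example is Beauville's system \cite{B}, whose points are polynomial matrices of degree at most $d$, up to conjugation. Inoue, Vanhaecke and Yamazaki imposed a cyclic symmetry on these matrices and showed that the resulting system is again aci \cite[Theorem 6.4]{IVY}. They assume that the symmetry has prime order $p$, that the matrices have size $p$, and that $p$ divides $d$. We remove these three assumptions, and we also allow any finite group and any semisimple Lie algebra. The conclusion is then not always true, and we find exactly when it is.

We describe the matrix case first. Fix $r\ge2$, $m,d\ge1$ and $\ue\in(\Z/m\Z)^r$. Put $\zeta=e^{2\pi i/m}$, $\Delta=\diag(\zeta^{e_1},\dots,\zeta^{e_r})$ and
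$$
M^\Delta=\{L(x)\in\mathfrak{gl}_r[x]\mid \deg L\le d,\ L(\zeta x)=\Delta L(x)\Delta^{-1}\}.
$$
We divide $M^\Delta$ by the centralizer $G_\Delta$ of $\Delta$ in $PGL_r(\C)$. Every nonzero polynomial $\phi(x)\in x\,\C[x^m]$ of degree at most $d+2$ gives a Poisson bracket on the quotient. The momentum map sends $L$ to the polynomial $Q_L(t,y)$ defined by $\det(y-L(x))=Q_L(x^m,y)$. We write $C_Q$ for the smooth projective model of the curve $Q=0$, and $\Pi$ for the Newton polygon of the generic $Q_L$. Set
$$
\kappa=\#\{(i,j,k)\mid 1\le i,j\le r,\ 1\le k\le d,\ k\equiv e_i-e_j \bmod m\}.
$$
Finally, let $\mu_i$ be the multiplicity of $i\in\Z/m\Z$ in $\ue$, let $\binom r\mu=r!/\prod\mu_i!$, and let $s(\ue)$ be the number of $c\in\Z/m\Z$ such that $\mu_{i+c}=\mu_i$ for all $i$.

\begin{thm}\label{thm:matrix}
Suppose that the generic $Q_L$ is irreducible, as is always the case for $d\ge m$.
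\begin{enumerate}
\item The generic fiber has dimension $g(C_Q)+\kappa-2\Area(\Pi)$. The system is aci if and only if
$$\kappa=2\Area(\Pi).$$
\item If $d\equiv0$ or $-1\pmod m$, the system is aci. For every other $d\ge m$ it fails to be aci for $\ue=(1,0,\dots,0)$.
\item If the system is aci, each component of the generic fiber is an affine open subset of the Jacobian $J(C_Q)$. The number of components is given by \eqref{eq:count}. It equals $\binom r\mu^2/s(\ue)$ if $d\equiv0$, and $\binom r\mu/s(\ue)$ if $d\equiv-1\pmod m$.
\end{enumerate}
\end{thm}

Part (3) answers, for generic curves, the question raised in \cite[Remark 4.7]{IVY}. When the criterion in (1) fails, even Liouville integrability can fail (Proposition \ref{prop:bad}).

We turn to the general case. Let $\Gamma\subset PGL_2(\C)$ be a finite group, acting on $X=\bbP^1$ with quotient $q:X\to Y$. Let $\cL$ be a $\Gamma$-linearized line bundle of degree $d\ge1$ on $X$. Let $\Gamma$ act by arbitrary automorphisms, inner or outer, on a semisimple Lie algebra $\fg$. We denote by $G$, $\fh$, $R$ and $W$ the adjoint group, a Cartan subalgebra, the root system and the Weyl group of $\fg$. Put
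$$M=H^0(X,\fg\otimes\cL)^\Gamma .$$
The phase space $\cM$ is a dense open subset of $M/\!/G^\Gamma$, and the momentum map $\chi$ is given by the invariant polynomials of $\fg$. A nonzero $\phi\in H^0(X,\cL\otimes K^{-1})^\Gamma$, where $K$ is the canonical bundle, defines a bracket $\PB_\phi$. We fix such a $\phi$.

An element $A\in M$ with nonzero discriminant has a cameral curve $C\to Y$, whose monodromy acts on $\fh$, and a Prym variety (see \S\ref{sec:cameral}). We call $A$ \emph{irreducible} if the monodromy fixes no nonzero vector of $\fh$. In the matrix case this says that $Q_L$ is irreducible.

The stabilizer $\Gamma_x$ of $x\in X$ is cyclic, of order $m_x$ say. Define $k_x\in\{1,\dots,m_x\}$ by requiring that $\Gamma_x$ act in the same way on the fibers of $\cL$ and $K^{k_x}$ at $x$. Let $\fg_{x,j}\subset\fg$ be the subspace on which it acts as on the fiber of $K^{-j}$. For generic $A$, let $v_x$ be the order of vanishing of the discriminant at $x$. Let $n_x$ be the number of eigenvalues $e^{2\pi ia}$ of the local monodromy at $q(x)$, counted with multiplicity, with $0\le a\le (k_x-1)/m_x$. The \emph{defect} at $x$ is
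\begin{equation}\label{eq:defect}
\delta_x=\frac{k_x|R|+v_x}{m_x}+n_x-\sum_{j=0}^{k_x-1}\dim\fg_{x,j}.
\end{equation}
We put $\delta=\sum\delta_x$, with one term for each $\Gamma$-orbit in $X$.

\begin{thm}\label{thm:main}
Suppose that the generic element of $M$ is irreducible, as is always the case for $d\ge2|\Gamma|-1$.
\begin{enumerate}
\item Each $\delta_x$ is a non-negative integer. The dimension of the generic fiber of $\chi$ on $\cM$ exceeds that of the Prym variety by $\delta$.
\item The triple $(\cM,\PB_\phi,\chi)$ is aci if and only if $\delta=0$. In that case each component of the generic fiber is an affine open subset of an Abelian variety isogenous to the Prym variety.
\item If $k_x\in\{1,m_x\}$, then $\delta_x=0$.
\end{enumerate}
\end{thm}

In particular the system is aci whenever $\cL$ is pulled back from $Y$, which is the situation of \cite{IVY}. The condition in (3) is sharp for every group.

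\begin{thm}\label{thm:sharp}
For $d\ge2|\Gamma|-1$ the following are equivalent:
\begin{enumerate}
\item[(a)] the system is aci for every $\fg$ and every action of $\Gamma$ on $\fg$;
\item[(b)] it is aci for the adjoint action of $\Gamma\subset PGL_2(\C)$ on $\mathfrak{sl}_2$;
\item[(c)] $k_x\in\{1,m_x\}$ for all $x\in X$.
\end{enumerate}
\end{thm}

Finite symmetry groups of Lax operators go back to Mikhailov \cite{Mi}. Our brackets are equivariant forms of those of \cite{RS,B,Ma}. Viewed on $Y$, the elements of $M$ are parahoric Higgs fields, and the values $k_x=1$ and $k_x=m_x$ correspond to the strong and the weak parabolic condition. Integrability theorems under these conditions are known in several settings: weakly parabolic vector bundles \cite{LM}, generically split parahoric groups in genus at least two \cite{BKV}, logarithmic Higgs fields for generically split parahoric groups \cite{KZ}, and vector bundles on curves with an involution \cite{Z}. The sufficiency of (c) therefore overlaps with earlier work, chiefly for inner actions. Likewise, the two special counts in Theorem \ref{thm:matrix}(3) parallel the descriptions of parabolic Hitchin fibers in \cite{LM,SWW}. To our knowledge, the criterion for arbitrary $k_x$, the treatment of arbitrary outer actions, the sharpness statements, the area formula and the general count \eqref{eq:count} are new.

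We use cameral curves and twisting by centralizers as in \cite{D,N}. Formula \eqref{eq:defect} is a relative of the dimension formula for affine Springer fibers \cite{Be}. The proof of Proposition \ref{prop:one} adapts the classical isotropy argument for the Steinberg variety \cite[\S3.3]{CG}.

Section 2 describes the tangent spaces to the fibers of $\chi$, and Section 3 locates the Hamiltonian vector fields in them. Section 4 studies the defect. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section 5, and Theorem \ref{thm:matrix} in Section 6.

\section{Cameral curves and centralizers}

\subsection{The phase space}
Let $I_1,\dots,I_\ell$ be homogeneous generators of $\C[\fg]^G$, of degrees $d_i$, and put
$$\chi:M\to\bigoplus_iH^0(\cL^{d_i}),\qquad A\mapsto(I_i(A))_i .$$
Cohomology is taken on $X$ unless another space is indicated. We write $M_b=\chi^{-1}(b)$. A generic $b$ means a generic point of $\chi(M)$. The Killing form is denoted by $(\cdot,\cdot)$.

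The group $G^\Gamma$ is reductive. We take for $\cM$ the principal stratum of $M/\!/G^\Gamma$, and we use the following consequences of Luna's slice theorem \cite{L}. The set $\cM$ is smooth, open and dense. The principal isotropy group is conjugate to a subgroup of the stabilizer of any point with closed orbit, with equality exactly over $\cM$. If such a point $A$ lies over $\cM$ and has finite stabilizer, then $T_{[A]}\cM=M/[A,\fg^\Gamma]$.

\subsection{Cameral curves}\label{sec:cameral}
Let $T\subset G$ be the torus with Lie algebra $\fh$. After fixing a pinning, we let $\Gamma$ act on $\fh$, $T$ and $W$ through its image in the group of diagram automorphisms. Put $\tW=W\rtimes\Gamma$.

The product of all roots defines the discriminant $\Disc(A)\in H^0(\cL^{|R|})$. Suppose that it is nonzero, and let $b=\chi(A)$. The \emph{cameral curve} $C$ is the normalization of the curve $\{\lambda\mid I_i(\lambda)=I_i(A)\text{ for all }i\}$ in the total space of $\fh\otimes\cL$. It may be disconnected. The maps $\pi:C\to X$ and $\varpi=q\pi:C\to Y$ are Galois, with groups $W$ and $\tW$.

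If $c\in C$ lies over a point $x$ where $A(x)$ is regular semisimple, there is a $g\in G$, unique modulo $T$, with $\Ad(g)\lambda(c)=A(x)$. Conjugation by $g$ identifies $T$ with the centralizer of $A(x)$. These identifications are compatible with the action of $\tW$.

Let $\cZ\subset\fg\otimes\cO_X$ be the kernel of $\ad A$. It is a subbundle of rank $\ell$. Let $\cN\supset\cZ$ be the sheaf of meromorphic sections of $\cZ$ whose eigenvalues in the adjoint representation are locally bounded. The above identifications give
\begin{equation}\label{eq:N}
\cN=(\fh\otimes\pi_*\cO_C)^W,\qquad (q_*\cN)^\Gamma=(\fh\otimes\varpi_*\cO_C)^{\tW}.
\end{equation}
Thus $\cN$, with its $\Gamma$-action, depends only on $b$, and $A$ is irreducible if and only if $H^0(\cN)^\Gamma=0$.

Let $S=\Pic^0(C)\otimes X_*(T)$, where $X_*(T)$ is the cocharacter lattice. The Prym variety $\Prym_b$ is the identity component of $S^{\tW}$. Its Lie algebra is $H^1(\cN)^\Gamma$.

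\begin{lemma}\label{lem:irr}
If $d\ge2|\Gamma|-1$, the generic element of $M$ is irreducible.
\end{lemma}
\begin{proof}
By interpolation and averaging, the $1$-jet of $A\in M$ at a point with trivial stabilizer can be prescribed freely. Since the $W$-covering of the regular semisimple locus of $\fg$ is connected, the total space of the family of cameral curves is irreducible. Hence, for generic $A$, the monodromy group of $C\to X$ is normal in $W$. Moreover, each component of the discriminant hypersurface of $\fg$ is crossed transversally, at a regular element, by all $A$ in some nonempty classically open set. So the monodromy group meets every conjugacy class of reflections, and it equals $W$.
\end{proof}

From now on we assume that the generic element of $M$ is irreducible.

\subsection{Two exact sequences}
Let $A$ be irreducible. By means of the Killing form we regard the duals $\cN^\vee\subset\cZ^\vee$ as sheaves of meromorphic sections of $\cZ$. The orthogonal projection $\pr:\fg\otimes\cO_X\to\cZ^\vee$ is surjective, with kernel $\cZ^\perp$. Let $\cI=[A,\fg\otimes\cO_X]$, and let $\cT$ be the torsion sheaf $(\cZ^\perp\otimes\cL)/\cI$. Define
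$$
V_A=\Ker d\chi_A/[A,\fg^\Gamma],\qquad
\alpha_x=\dim(\cN/\cZ)_x^{\Gamma_x},\qquad
\beta_x=\dim\cT_x^{\Gamma_x}.
$$

\begin{lemma}\label{lem:exact}
The stabilizer of $A$ in $G^\Gamma$ is finite. The map $\pr:M\to H^0(\cZ^\vee\otimes\cL)^\Gamma$ is surjective, with kernel $\Ker d\chi_A$. There are exact sequences
\begin{gather}
0\to H^1(\cZ)^\Gamma\to V_A\to H^0(\cT)^\Gamma\to0,\label{eq:ex1}\\
0\to H^0(\cN/\cZ)^\Gamma\to H^1(\cZ)^\Gamma\to H^1(\cN)^\Gamma\to0.\label{eq:ex2}
\end{gather}
In particular, summing over $\Gamma$-orbits,
\begin{equation}\label{eq:dim}
\dim V_A=\dim\Prym_b+\sum(\alpha_x+\beta_x).
\end{equation}
\end{lemma}
\begin{proof}
The stabilizer has Lie algebra $H^0(\cZ)^\Gamma\subset H^0(\cN)^\Gamma=0$. The same vanishing gives \eqref{eq:ex2}. The gradients $\nabla I_i(A)$ span $\cZ$ generically, so $\Ker d\chi_A=H^0(\cZ^\perp\otimes\cL)^\Gamma$.

Since $\cI$ is a quotient of a trivial bundle on $\bbP^1$, we have $H^1(\cI)=0$. Hence $\Ker d\chi_A\to H^0(\cT)^\Gamma$ is surjective, with kernel $H^0(\cI)^\Gamma$. The sequence $0\to\cZ\to\fg\otimes\cO_X\to\cI\to0$ identifies $H^0(\cI)^\Gamma/[A,\fg^\Gamma]$ with $H^1(\cZ)^\Gamma$. This proves \eqref{eq:ex1}. Finally, $H^1(\cZ^\perp\otimes\cL)$ is a quotient of $H^1(\cI)=0$, so $\pr$ is surjective.
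\end{proof}

\section{Poisson brackets and Lax equations}

Let $D$ be the divisor of $\phi$, which has degree $d+2$. For $A\in M$ and a $\fg$-valued function $\xi$, meromorphic near $D$, put
$$\langle A,\xi\rangle=\sum_{x\in D}\Res_x\,(A,\xi)/\phi .$$
Consider the Lie algebra $\fq=(\fg\otimes H^0(\cO_D))^\Gamma$, which contains the constants $\fg^\Gamma$. A rational $1$-form on $\bbP^1$ is determined by its polar parts, and these are subject only to the residue theorem. The pairing therefore gives
\begin{equation}\label{eq:dual}
M\cong(\fq/\fg^\Gamma)^*.
\end{equation}
So $M$ is the zero level of the moment map for the action of $G^\Gamma$ on the Lie--Poisson space $\fq^*$. Hamiltonian reduction yields a Poisson bracket on $\C[M]^{G^\Gamma}$, hence on $\cM$:
$$\{f,h\}_\phi(A)=\langle A,[\xi_f,\xi_h]\rangle,$$
where $\xi_f,\xi_h\in\fq$ represent $df_A$ and $dh_A$. By a \emph{Hamiltonian} we mean a linear combination of components of $\chi$.

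\begin{prop}\label{prop:ham}
The Hamiltonians are in involution. At an irreducible $A$, their vector fields span exactly the subspace $H^1(\cZ)^\Gamma$ of $V_A$. The image in $H^1(\cN)^\Gamma$ of the vector field of a given Hamiltonian depends only on $\chi(A)$.
\end{prop}
\begin{proof}
Let $\xi$ be an invariant meromorphic section of $\cZ$ near $D$. Since $X\setminus D$ is affine, the \v Cech classes $[\xi]$ exhaust $H^1(\cZ)^\Gamma$. The functional $\langle\cdot,\xi\rangle$ vanishes on $\Ker d\chi_A$, so it equals $dH_A$ for some Hamiltonian $H$.

Conversely, every Hamiltonian has the form
$$H(A)=\sum_i\sum_{x\in D}\Res_x\psi_iI_i(A)/\phi,$$
with $\psi_i$ a meromorphic section of $\cL^{1-d_i}$ near $D$. Then $dH_A=\langle\cdot,\xi\rangle$, where $\xi$ is the $\Gamma$-average of $\sum\psi_i\nabla I_i(A)$. Under \eqref{eq:N}, this $\xi$ becomes the average of $\sum\psi_i\nabla I_i(\lambda)$, which depends only on $\chi(A)$.

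Write $\xi=\xi_+-\xi_-$ with $\xi_\pm$ invariant and $\fg$-valued, $\xi_+$ holomorphic near $D$, and $\xi_-$ rational with poles only in $D$. The residue theorem gives $\langle\cdot,\xi_-\rangle=0$, so $\xi_+$ represents $dH_A$. Modulo $[A,\fg^\Gamma]$, the vector field of $H$ is therefore
$$\dot A=[\xi_+,A]=[\xi_-,A].$$
This is a section of $\cI$, with class $\pm[\xi]$ in $H^1(\cZ)^\Gamma$. All the assertions follow.
\end{proof}

\section{The defect of the momentum map}

\subsection{Variation of the eigenvalues}
Let $z$ be a local coordinate at $x$. By \eqref{eq:N}, a meromorphic section of $\cZ$ at $x$ is a Puiseux series $\sum_a h_az^a$, where $h_a$ lies in the $e^{2\pi ia}$-eigenspace of the local monodromy of $\pi$. Eigenspaces with inverse eigenvalues are dual to each other, and $\cN_x$ consists of the series of order $\ge0$. Consequently
\begin{equation}\label{eq:Ndual}
\cN^\vee_x\text{ consists of the series of order }>-1.
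\end{equation}

\begin{lemma}\label{lem:key}
For generic $A$ and every $x\in X$ we have
$$(\cZ^\vee\otimes\cL)_x^{\Gamma_x}=(\cN^\vee\otimes\cL)_x^{\Gamma_x}.$$
\end{lemma}
\begin{proof}
Take $A$ irreducible and such that $\Disc(A)$ has the largest possible number of distinct zeros. These zeros do not split when $A$ is perturbed. So there are a holomorphic function $z_0(A')$ near $A$, with $z_0(A)=0$, and an $\epsilon>0$, such that $\Disc(A')$ has no zero in $0<|z-z_0(A')|<\epsilon$. Each branch of $\lambda$ is bounded there. It is therefore a holomorphic function of $A'$ and $(z-z_0(A'))^{1/n}$, for some $n$.

The derivative $\dot\lambda$ in a direction $\dot A\in M$, taken at fixed $z$, thus has order $>-1$. Differentiating $I_i(A')=I_i(\lambda)$ shows that $\dot\lambda$ corresponds to $\pr\dot A$. By \eqref{eq:Ndual} and Lemma \ref{lem:exact},
$$H^0(\cZ^\vee\otimes\cL)^\Gamma=H^0(\cN^\vee\otimes\cL)^\Gamma.$$
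On the other hand, $H^1(\cN^\vee\otimes\cL)$ is dual to $H^0(\cN(-d-2))$, which vanishes by \eqref{eq:N}. So the torsion sheaf $(\cZ^\vee/\cN^\vee)\otimes\cL$ has no nonzero invariant section.
\end{proof}

\subsection{The local formula}
Fix $x$ and write $m=m_x$, $k=k_x$. Choose $z$ so that $\Gamma_x$ acts on it linearly, put $t=z^m$, and identify $\cL$ equivariantly with $z^k\cO_X$ near $x$. Set
$$\fa=\fg((z))^{\Gamma_x},\qquad \fa_j=(z^j\fg[[z]])^{\Gamma_x},$$
so that $A\in\fa_k$. Over $\C((t))$ we have $\fa=\ft\oplus\fm$, where $\ft$ is the centralizer of $A$ and $\fm=\ft^\perp$. We filter $\ft$ by the order in $t$ of the corresponding Puiseux series. For lattices $\Lambda,\Lambda'$ in the same space, $[\Lambda:\Lambda']\in\Z$ denotes their relative dimension. By definition,
\begin{equation}\label{eq:ab}
\alpha_x=[\ft_{\ge0}:\ft\cap\fa_0],\qquad
\cT_x^{\Gamma_x}=(\fm\cap\fa_k)/[A,\fa_0].
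\end{equation}

\begin{prop}\label{prop:formula}
For generic $A$ and every $x$ we have $\alpha_x+\beta_x=\delta_x$.
\end{prop}
\begin{proof}
The determinant of $\ad A$ on $\fm$ has order $v=(k|R|+v_x)/m$ in $t$. Hence
$$\beta_x=v+[\fm\cap\fa_k:\pr_\fm\fa_0].$$
A lattice $\Lambda\subset\fa$ has relative dimension zero with respect to each of $(\ft\cap\Lambda)\oplus\pr_\fm\Lambda$ and $\pr_\ft\Lambda\oplus(\fm\cap\Lambda)$. Therefore
$$[\fa_k:\fa_0]=[\pr_\ft\fa_k:\ft\cap\fa_0]+[\fm\cap\fa_k:\pr_\fm\fa_0],$$
and so
$$\alpha_x+\beta_x=v+[\ft_{\ge0}:\pr_\ft\fa_k]-\dim\fa_0/\fa_k .$$
By Lemma \ref{lem:key} and \eqref{eq:Ndual} we have $\pr_\ft\fa_k=\ft_{>(k-1)/m}$. The graded piece of $\ft$ of order $a$ is the $e^{2\pi ia}$-eigenspace of the local monodromy of $\varpi$, so the middle term is $n_x$. Finally, $\fa_0/\fa_k=\bigoplus_{j=0}^{k-1}\fg_{x,j}z^j$.
\end{proof}

\subsection{Vanishing of the defect}
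The first result applies in particular to all points with trivial stabilizer.

\begin{prop}\label{prop:one}
If $k_x=1$, then $\delta_x=0$.
\end{prop}
\begin{proof}
Near $x$ we have $\cL\cong K$ equivariantly. The residue pairing makes $(\cZ^\vee/\cN^\vee)_x\otimes K$ dual to $(\cN/\cZ)_x$. So Lemma \ref{lem:key} gives $\alpha_x=0$ for generic $A$.

Fix a generic $b$ and a component $M'$ of the smooth variety $M_b$. It suffices to show that $\beta_x=0$ on a dense open subset of $M'$. The condition $\beta_x=0$ says that $\ad A:\fa_0/t\fa_0\to\fa_1/t\fa_1$ has the maximal possible rank $|R|$. We may thus check it for the generic point $A$ of $M'$, after extending the constants to $\Bbbk=\overline{\C(M')}$.

For the pairing $\Res\,(\cdot,\cdot)\,dz/z$ on $\fa$ we have $\fa_0^\perp=\fa_1$. Consider the alternating form
$$\omega(\xi,\eta)=\Res\,(A,[\xi,\eta])\,dz/z,$$
whose kernel is $\ft$. The $\omega$-orthogonal of $\fa_0$ is $\fe=\{\xi\in\fa\mid[A,\xi]\in\fa_1\}$. By biduality of lattices in $\fa/\ft$, the orthogonal of $\fe$ is $\fa_0+\ft$. Also $\cT_x^{\Gamma_x}\cong\fe/(\fa_0+\ft)$ by \eqref{eq:ab}. So we must prove that $\fe$ is isotropic.

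Choose $A_0\in M'(\C)$. Over $\Bbbk((z))$, the elements $g\in G$ with $\Ad(g)A=A_0$ form a torsor under a torus. The action of $\Gamma_x$ descends both to $\Bbbk((t))$. This field has dimension $\le1$, so torsors under tori are trivial over it \cite[III, \S2.3]{S}. We may therefore choose $g\in G(\Bbbk((z)))^{\Gamma_x}$.

Put $\fa_0'=\Ad(g^{-1})\fa_0$. This subspace is isotropic for $\omega$, because $A_0\in\fa_0^\perp$. By the Cartan decomposition, $g=g_1\theta(z)g_2$ with $g_i\in G(\Bbbk[[z]])$ and $\theta\in X_*(T)$. Let $\partial$ be a $\C$-derivation of $\Bbbk$, acting on coefficients. Then
$$g^{-1}\partial g=\Ad(g^{-1})(\partial g_1\,g_1^{-1})+g_2^{-1}\partial g_2 .$$
Averaging over $\Gamma_x$ gives $g^{-1}\partial g\in\fa_0'+\fa_0$. Since $\partial A_0=0$, we have $\partial A=[A,g^{-1}\partial g]$.

The vectors $\partial A$ fill the tangent space $\Ker d\chi_A$ of $M'$, and this space surjects onto $\cT_x^{\Gamma_x}$ by \eqref{eq:ex1}. Hence $\fe\subset\fa_0'+\fa_0+\ft$, that is,
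$$\fe=(\fe\cap\fa_0')+(\fa_0+\ft).$$
The first summand is isotropic and the second is orthogonal to $\fe$. So $\fe$ is isotropic.
\end{proof}

\begin{prop}\label{prop:zero}
If $k_x=m_x>1$, then $A(x)$ is regular semisimple for generic $A$, and $\delta_x=0$.
\end{prop}
\begin{proof}
The group $\Gamma_x$ acts trivially on the fiber of $\cL$, so evaluation at $x$ maps $M$ onto a subspace $M(x)$ of $\fl=\fg^{\Gamma_x}$. We claim that
$$M(x)+[\fl,A(x)]=\fl$$
for irreducible $A$. Suppose that $0\ne\xi\in\fl$ is orthogonal to the left side. Then $[\xi,A(x)]=0$.

The section $\phi$ vanishes at $x$ to an order $n\equiv1\pmod{m_x}$. Consider the element of $\fq$ that is supported on the orbit of $x$ and equals $z^{n-1}\xi$ at $x$. It annihilates $M$, so it is a constant by \eqref{eq:dual}. This forces $D$ to be the reduced orbit of $x$, and $\xi\in\fg^\Gamma$. Now $[\xi,A]$ is a section of $\fg\otimes\cL$ with $d+2$ zeros, so it vanishes. This contradicts $H^0(\cZ)^\Gamma=0$ and proves the claim.

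It follows that the $G^{\Gamma_x}$-conjugates of $M(x)$ are dense in $\fl$. The fixed subalgebra of an automorphism of finite order contains regular semisimple elements of $\fg$ (see \cite[Lemma 8.1]{K}). So $A(x)$ is regular semisimple for generic $A$, and then $\alpha_x=\beta_x=0$.
\end{proof}

\section{Generic fibers and algebraic integrability}

\subsection{The definition}
We use the notion of \cite[Definition 6.1]{IVY}.

\begin{defn}
On a Poisson manifold of dimension $N$ and rank $2n$, a family of $N-n$ independent functions in involution is \emph{Liouville integrable}. It is \emph{aci} if, in addition, every component of a generic fiber is an affine open subset of an Abelian variety, on which the Hamiltonian vector fields of the family are translation invariant.
\end{defn}

We apply this to a maximal algebraically independent set of components of $\chi$. The choice does not matter, since a generic fiber of such a set is a finite disjoint union of generic fibers of $\chi$. By linear algebra, an independent involutive family is Liouville integrable exactly when its vector fields span the tangent space to the fiber at a generic point.

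Fix a generic $b$. Then $M_b$ is smooth and equidimensional, with tangent spaces $\Ker d\chi_A$, and each of its components contains generic elements of $M$. All its points are irreducible, so they have finite stabilizers, and all orbits in $M_b$ are closed. Thus $F_b=M_b/G^\Gamma$ is a normal affine variety whose points are the orbits. By \eqref{eq:dim} and Proposition \ref{prop:formula},
\begin{equation}\label{eq:all}
\dim F_b-\dim\Prym_b=\sum(\alpha_x+\beta_x)=\delta\qquad\text{at every }A\in M_b .
\end{equation}

\subsection{Twisting by the centralizer}
By a \emph{pair} we mean a principal $G$-bundle $E$ on $X$, with a lift of $\Gamma$ satisfying $\gamma(eg)=\gamma(e)\gamma(g)$, together with an invariant section of $\ad E\otimes\cL$. The pairs with bundle $X\times G$ are the elements of $M$. Two of these are isomorphic exactly when they are conjugate under $G^\Gamma$.

\begin{lemma}\label{lem:family}
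In an algebraic family of pairs over a smooth base, the set $U$ where the bundle is equivariantly isomorphic to $X\times G$ is Zariski open. The resulting map $U\to M/\!/G^\Gamma$ is a morphism, which lifts to $M$ locally in the \'etale topology.

Suppose that the family is obtained from an irreducible $A$ by equivariant transition functions $1+s\xi_{ij}+O(s^2)$ that centralize $A$. Then the derivative of a lift at $s=0$ has class $\pm[\xi_{ij}]\in H^1(\cZ)^\Gamma\subset V_A$.
\end{lemma}
\begin{proof}
Since $H^1(\fg\otimes\cO_X)=0$, the underlying $G$-bundle is trivial over an open set $U'$ of parameters, and its trivializations form a $G$-bundle $E'\to U'$. The equivariant trivializations form the fixed locus $(E')^\Gamma$, which is smooth over $U'$. Its image $U$ is therefore open, and it has \'etale local sections over $U$.

For the last assertion, write $\xi_{ij}=\xi_i-\xi_j$ with $\xi_i$ invariant sections of $\fg\otimes\cO_X$. Trivializing to first order changes $A$ by $\pm s[A,\xi_i]$. This is how $H^1(\cZ)^\Gamma$ was embedded in $V_A$.
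\end{proof}

Summation over $\tW$ gives, by \eqref{eq:N}, a split surjection
$$\tr:\fh\otimes\varpi_*\cO_C\to(q_*\cN)^\Gamma .$$
Similarly, let $h$ be a $T$-valued function on the preimage in $C$ of an open subset of $Y$. The product of its $\tW$-translates defines an equivariant $G$-valued function $\Nm(h)$ that centralizes $A$. A priori it is defined only away from the zeros of $\Disc(A)$. We have $\Nm(\exp u)=\exp(\tr u)$.

\begin{prop}\label{prop:abelian}
Suppose $\delta=0$. Then $F_b\subset\cM$, and each component of $F_b$ is an affine open subset of an Abelian variety isogenous to $\Prym_b$. The vector fields of the Hamiltonians are translation invariant on it.
\end{prop}
\begin{proof}
Let $A\in M_b$. By \eqref{eq:all} we have $(q_*\cZ)^\Gamma=(q_*\cN)^\Gamma$ and $V_A=H^1(\cN)^\Gamma$. Let $\cJ$ be the sheaf on $Y$, in the classical topology, of holomorphic automorphisms of the pair $A$. It is commutative, and $H^1(Y,\cJ)$ classifies the pairs that are isomorphic to $A$ locally over $Y$.

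The formula $\Nm(\exp u)=\exp(\tr u)$ now shows that $\Nm(h)$ extends holomorphically across the zeros of the discriminant, also in the presence of parameters. We obtain a homomorphism
$$S\subset H^1(C,T(\cO_C))=H^1(Y,\varpi_*T(\cO_C))\xrightarrow{\ \Nm\ }H^1(Y,\cJ).$$
Let $\Sigma$ be its kernel. Applying $\Nm$ to the transition functions of a Poincar\'e bundle gives a holomorphic family of pairs over $S$, the \emph{twists} of $A$. It is algebraic by GAGA. Lemma \ref{lem:family} provides a Zariski open set $U\subset S$ containing $0$ and a morphism $f:U\to F_b$.

By construction $U+\Sigma=U$, and the fibers of $f$ are cosets of $\Sigma$. In particular the subgroup $\Sigma$ is locally closed, hence closed.

Since $\cJ$ is commutative, twisting changes neither $\cJ$ nor $\Nm$. So twisting by $s$ and then by $s'$ is the same as twisting by $s+s'$, and the sets $f(U)$ attached to the various $A\in M_b$ partition $F_b$. They are connected. They are also open, because by Lemma \ref{lem:family} the derivative of a lift of $f$ induces, at every point, the surjection
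$$\pm\tr:H^1(C,\fh\otimes\cO_C)\to H^1(\cN)^\Gamma .$$
Thus $f(U)$ is a component of $F_b$. As $F_b$ is normal, the bijective morphism $U/\Sigma\to f(U)$ is an isomorphism.

The stabilizers along $f(U)$ are all isomorphic to the finite group $H^0(Y,\cJ)$. Since $f(U)$ meets $\cM$, it lies in $\cM$. Hence $\tr$ identifies the Lie algebra of $S/\Sigma$ with $H^1(\cN)^\Gamma$, and $\Prym_b\to S/\Sigma$ is an isogeny. The vector fields are translation invariant by the last assertion of Proposition \ref{prop:ham}.
\end{proof}

\begin{prop}\label{prop:rational}
Let $A\in M_b$ lie over $\cM$. If $\alpha_x>0$ for some $x$, then $F_b$ contains a rational curve through $[A]$.
\end{prop}
\begin{proof}
Since $\tr$ is surjective, there are a cocharacter $\theta$ and a rational function $h$ on $C$, regular over $q(x)$, such that $u=\tr(h\theta)$ does not lie in $\cZ_x$. Consider the rational map
$$g_s=\Nm(\theta(1+sh)).$$
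Let $s$ vary in the open subset of $\mathbb A^1$ where $1+sh$ has no zero over $q(x)$. Then $g_s$ is regular on a punctured neighborhood of the orbit of $x$. Using it as a transition function there, we obtain an algebraic family of pairs, equal to $A$ at $s=0$.

Lemma \ref{lem:family} gives a rational map from $\mathbb A^1$ to $F_b$. Its derivative at $0$ is, up to sign, the image in $H^1(\cZ)^\Gamma$ of the class of $u$ in $(\cN/\cZ)_x^{\Gamma_x}$. This image is nonzero by \eqref{eq:ex2}.
\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The hypothesis holds for $d\ge2|\Gamma|-1$ by Lemma \ref{lem:irr}. Part (1) follows from Proposition \ref{prop:formula} and \eqref{eq:all}. Part (3) follows from Propositions \ref{prop:one} and \ref{prop:zero}.

By Proposition \ref{prop:ham} and \eqref{eq:ex1},
\begin{equation}\label{eq:liouville}
\text{the system is Liouville integrable}\iff\text{all $\beta_x$ vanish for generic $A$.}
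\end{equation}
If $\delta=0$, the system is therefore aci by Proposition \ref{prop:abelian}. Conversely, suppose that it is aci. Then the $\beta_x$ vanish for generic $A$. So do the $\alpha_x$, by Proposition \ref{prop:rational}, since an Abelian variety contains no rational curve. Hence $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:main} shows that (c) implies (a), and (a) clearly implies (b). Suppose that $1<k_x<m_x$ for some $x$, and take $\fg$ as in (b). Then $\fg_{x,j}$ is a line for $j\equiv0,\pm1\pmod{m_x}$ and is zero otherwise. So $\fa_{k_x}=\fa_{m_x-1}$, and in a suitable basis
$$A=t\begin{pmatrix}f_0&f_1z^{-1}\\ f_2z&-f_0\end{pmatrix},\qquad f_i\in\C[[t]].$$
Since $d\ge|\Gamma|-1$, the map $M\to\fa_{k_x}/t\fa_{k_x}$ is surjective. Hence $f_1(0)\ne0$ for generic $A$. The invariant element $A/t$ then has a pole, while its eigenvalues are bounded. Thus $\alpha_x>0$, and (b) fails.
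\end{proof}

\section{Polynomial matrices with a cyclic symmetry}

We return to the setting of Theorem \ref{thm:matrix}. Here $\Gamma$ is generated by $x\mapsto\zeta x$, we have $\cL=\cO_X(d\cdot\infty)$, and $t=x^m$ is a coordinate on $Y$. A polynomial $\phi(x)$ stands for the section $\phi(x)\partial_x$. We have $k_0=m$ and $k_\infty\equiv-d\pmod m$.

The space $M^\Delta$ is the product of the space $M$ for $\fg=\mathfrak{sl}_r$ with a space of scalar matrices, whose coordinates are Casimirs. This factor affects neither the fibers nor the defect. We include it by adding the scalars $\cO_X$ to $\cZ$ and $\cN$, and by using the trace form.

With this convention, $(q_*\cN)^\Gamma$ is the integral closure of $\cO_Y$ in $\C(t)[L]$. That is, it equals $\rho_*\cO_{C_Q}$, where $Q=Q_L$ and $\rho:C_Q\to Y$ is the projection. So $L$ is irreducible exactly when $Q$ is, and the Prym variety has dimension $g(C_Q)$.

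Irreducible elements exist when $d\ge m$. Indeed, order the indices and choose integer representatives so that $m>e_1\ge\dots\ge e_r\ge0$. The matrix whose only nonzero entries are $L_{i,i+1}=x^{e_i-e_{i+1}}$ and $L_{r1}=x^{m+e_r-e_1}$ has $Q_L=y^r-t$.

\begin{remark}
Let $r=m=p$ and $d=pd'$. Up to a constant factor, $\phi=x^{1+pn}$ gives the bracket $\PB^{\rm quo}_{1+pn}$ of \cite{IVY} for $0\le n\le d'$. That paper also lists $n=d'+1$. In our framework this last $\phi$ defines a bracket for matrices of degree at most $d+p-1$, which form the zero level of the moment map in \cite[\S5.3]{IVY}. We treat it on that space, where it falls under the case of degree $\equiv-1\pmod p$.
\end{remark}

\subsection{The Newton polygon}
No cancellation occurs in the expansion of the generic determinant. So $\Pi$ is the convex hull of $(0,0)$ and the points
\begin{equation}\label{eq:polygon}
\Bigl(\frac1m\sum_{i\in J}\deg L_{i\sigma(i)},\ r-|J|\Bigr),
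\end{equation}
where $\sigma$ runs over the permutations of subsets $J\subset\{1,\dots,r\}$ for which all $L_{i\sigma(i)}$ are nonzero. The polygon is two-dimensional, by irreducibility. If $t^ay^b$ occurs in the generic $Q_L$, then so does $t^a$, because the diagonal entries have free constant terms. Hence $\Pi$ has an edge on the $t$-axis.

We call the other edges \emph{lateral}. One of them lies on the $y$-axis, and the rest govern the branches at $t=\infty$. Let $\varepsilon$ be a lateral edge of lattice length $n_\varepsilon$. The part of $Q$ supported on $\varepsilon$ is a monomial times a polynomial $Q_\varepsilon$ of degree $n_\varepsilon$ in a primitive Laurent monomial.

\begin{lemma}\label{lem:simple}
For generic $L$, each $Q_\varepsilon$ has simple roots.
\end{lemma}
\begin{proof}
Take the part of $Q_L$ supported on $\varepsilon$ and set $t=1$. The result is a homogeneous polynomial in $y$ and the coefficients of $L$, of degree at most one in each coefficient. A repeated factor cannot involve any coefficient of $L$. Being homogeneous, it is a power of $y$.
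\end{proof}

Let $V_\Pi$ be the affine space of polynomials supported in $\Pi$ in which $y^r$ has coefficient $1$.

\begin{prop}\label{prop:area}
The map $M^\Delta\to V_\Pi$ is dominant, and $\delta=\kappa-2\Area(\Pi)$.
\end{prop}
\begin{proof}
Let $L$ be generic. If $\pr\dot L=h\in\C(C_Q)$, then $\dot Q=-h\,\partial_yQ$ on $C_Q$. This determines $\dot Q$, whose degree in $y$ is less than $r$. By Lemma \ref{lem:exact}, dominance follows once we show that
$$h=t^ay^b/\partial_yQ$$
is a section of $\cZ^\vee\otimes\cL$ for each lattice point $(a,b)\in\Pi$ with $b<r$.

The matrix $L(x)$ is regular for all $x\in\C$. This is clear at $x=0$, and elsewhere it is the statement $\beta_x=0$ of Proposition \ref{prop:one}. So $\cZ=\cO_X[L]$ on $\C$. Euler's formula for the dual basis then gives $\cZ^\vee=(\partial_yQ)^{-1}\cO_X[L]$ on $\C$, and this sheaf contains $h$.

On a branch $y\sim ct^\tau$ at infinity, the linear form $a+\tau b$ attains its maximum over $\Pi$ along a lateral edge. By Lemma \ref{lem:simple}, the leading terms of $y\,\partial_yQ$ do not cancel on this branch. Hence $t^ay^b=O(y\,\partial_yQ)$ and $h=O(y)=O(x^d)$. Thus $x^{-d}h\in\cN_\infty\subset\cZ_\infty^\vee$, which proves dominance.

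Let $N_{\rm int}$ and $N_\partial$ be the numbers of interior and boundary lattice points of $\Pi$. A generic curve with Newton polygon $\Pi$ has genus $N_{\rm int}$ \cite{Kh}. The phase space has dimension $\kappa+1$. By \eqref{eq:all} and Pick's formula,
\[
\delta=(\kappa+1)-(N_{\rm int}+N_\partial-1)-N_{\rm int}=\kappa-2\Area(\Pi).\qedhere
\]
\end{proof}

\subsection{Systems with positive defect}

\begin{prop}\label{prop:bad}
Let $d=md'+c$ with $d'\ge1$ and $1\le c\le m-2$. Suppose that the $e_i$ are integers with $0\le e_i\le\min(c,m-1-c)$. Then
$$\delta=\#\{(i,j)\mid e_i>e_j\}.$$
If the $e_i$ take at least three values, the system is not Liouville integrable.
\end{prop}
\begin{proof}
For generic $L$ we have $\deg L_{ij}=md'+e_i-e_j$. By \eqref{eq:polygon}, $\Pi$ is the triangle with vertices $(0,0)$, $(0,r)$ and $(rd',0)$. Since $\kappa=d'r^2+\#\{(i,j)\mid e_i>e_j\}$, the formula for $\delta$ follows.

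Put $x^{\ue}=\diag(x^{e_i})$. The matrix $L'=t^{-d'}x^{-\ue}Lx^{\ue}$ has entries in $\C[t^{-1}]$, and its constant term is regular semisimple. The completion of $\cN_\infty^\Gamma$ is therefore $x^{\ue}\,\C[[t^{-1}]][L']\,x^{-\ue}$. As $|e_i-e_j|<m$, both $1$ and $t^{-1}\cN_\infty^\Gamma$ lie in $\cZ_\infty$. Hence $\alpha_\infty\le r-1$.

If the $e_i$ take at least three values, then $\delta\ge2r-3>r-1$. Since $\delta=\alpha_\infty+\beta_\infty$, we get $\beta_\infty>0$, and \eqref{eq:liouville} applies.
\end{proof}

For instance, the system with $r=m=3$, $d=4$, $\ue=(1,0,0)$ is not aci. The system with $r=m=5$, $d=7$, $\ue=(2,1,0,0,0)$ is not Liouville integrable.

\subsection{The connected components}

\begin{thm}\label{thm:count}
Suppose $\delta=0$. For each lateral edge $\varepsilon$, let $n_{\varepsilon,1},n_{\varepsilon,2},\dots$ be the degrees of the irreducible factors of $Q_\varepsilon$ over the field $\C(M^\Delta)$. Then the generic fiber has exactly
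\begin{equation}\label{eq:count}
\frac1{s(\ue)}\prod_\varepsilon\frac{n_\varepsilon!}{n_{\varepsilon,1}!\,n_{\varepsilon,2}!\cdots}
\end{equation}
components, each of them an affine open subset of $J(C_Q)$.
\end{thm}
\begin{proof}
Fix a generic $Q$ and let $Q_L=Q$. For $i,j\in\Z$, let $\cF_{ij}$ be the sheaf on $Y$ of vectors $v(x)$ that satisfy $v(\zeta x)=\Delta v(x)$, are regular on $\C^*$, and have order $\ge i$ at $0$ and $\ge j$ at $\infty$. Since $\delta=0$, it is a module over $(q_*\cZ)^\Gamma=\rho_*\cO_{C_Q}$. It is thus a line bundle on $C_Q$. Write
$$\cF_{i+1,j}=\cF_{ij}(-D_i^0),\qquad\cF_{i,j+1}=\cF_{ij}(-D_j^\infty).$$
These effective divisors depend only on the indices modulo $m$. They have degrees $\mu_i$ and $\mu_{-j}$, and their sums over a period are $\rho^*(0)$ and $\rho^*(\infty)$. We call the collection $(D_i^0,D_j^\infty)$ the \emph{type} of $L$.

The equivariant bundle $\cO_X^r$ and its endomorphism $L$ are recovered from the $\cF_{ij}$, since $q_*\cO_X^r=\bigoplus_{i=0}^{m-1}x^{-i}\cF_{i,-i}$. The Euler characteristic of $\cF_{00}$ does not depend on $L$, and so neither does its degree. Hence two matrices have the same type exactly when one is the twist of the other by an element of $J(C_Q)\subset H^1(Y,\rho_*\cO_{C_Q}^*)$. This element is unique.

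Now apply the argument of Proposition \ref{prop:abelian}, with $GL_r$ in place of $G$ and $J(C_Q)$ in place of $S$. Here $\Sigma=0$, and the centralizer of $\Delta$ in $GL_r$ is connected. We find that the matrices of a given type form one component of the fiber in $M^\Delta$. The quotient of this component by the identity component $G_\Delta^0$ is an affine open subset of $J(C_Q)$.

The group $G_\Delta/G_\Delta^0$ has order $s(\ue)$ and acts on types by shifting the indices. This action is free, because $\sum D_i^0=\rho^*(0)$ is reduced. It remains to count the types that occur.

The points of $C_Q$ over $0$ and $\infty$ correspond to the roots of the $Q_\varepsilon$. The lateral edges form a chain with two distinct ends. So the non-leading coefficients of the $Q_\varepsilon$, normalized to be monic, are part of a system of birational coordinates on $V_\Pi$. The absolute Galois group of $\C(V_\Pi)$ therefore acts on the roots through the full group $\prod_\varepsilon\mathfrak S_{n_\varepsilon}$.

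This Galois group permutes the components of the geometric generic fiber transitively, because $M^\Delta$ is irreducible. The stabilizer of a component acts on the roots as the Galois group of $\prod Q_\varepsilon$ over $\C(M^\Delta)$. The type of the generic matrix is defined over $\C(M^\Delta)$, so the bijection between components and occurring types is Galois equivariant.

The stabilizer of a type in $\prod\mathfrak S_{n_\varepsilon}$ consists of all permutations that preserve the multiplicities of the points in the $D_i^0$ and $D_j^\infty$. It is thus the product of the symmetric groups of its orbits. By the previous paragraph these orbits have sizes $n_{\varepsilon,j}$. The index of the stabilizer is therefore the product in \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Part (1) follows from Theorem \ref{thm:main} and Proposition \ref{prop:area}. Part (2) follows from Theorem \ref{thm:main} and Proposition \ref{prop:bad}. For (3), it remains to count the types in the two special cases. The edge on the $y$-axis carries the characteristic polynomial of the generic block diagonal matrix $L(0)$, so it always contributes $\binom r\mu$.

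If $m$ divides $d$, there is just one other lateral edge. It carries the characteristic polynomial of the coefficient of $x^d$, and contributes $\binom r\mu$ as well.

Suppose $d+1=md'$. Then $\deg L_{ij}=md'-c_{ij}$, where $1\le c_{ij}\le m$ and $c_{ij}\equiv e_j-e_i$. For a permutation $\sigma$ of $J$, the number $\frac1m\sum c_{i\sigma(i)}$ counts how often the cycles of $\sigma$ wind around $\Z/m\Z$. Its minimum over $\sigma$ is the largest multiplicity of a value of $\ue$ on $J$.

Let $\mu_1^*\ge\mu_2^*\ge\cdots$ be the partition conjugate to $(\mu_i)$, and put $u=y/t^{d'}$. It follows that the coefficient of $u^{r-n}$ in $t^{-rd'}Q$ vanishes at $t=\infty$ to order
$$\min\{a\mid\mu_1^*+\dots+\mu_a^*\ge n\}.$$
By Lemma \ref{lem:simple}, the points over $\infty$ have ramification indices $\mu_a^*$, and $u$ is a local parameter at each of them. Since $u\cF_{ij}\subset\cF_{i,j+1}$ near $\infty$, the divisors $D_j^\infty$ are reduced. Their multiplicities form a matrix of zeros and ones whose row and column sums are conjugate partitions. Such a matrix is unique, so the edges at infinity contribute $1$.
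\end{proof}

\begin{remark}\
\begin{enumerate}
\item Let $r=m$ and $\ue=(0,1,\dots,m-1)$. Then $\kappa=md$, and $\Pi$ is the triangle with vertices $(0,0)$, $(0,m)$ and $(d,0)$. This system is therefore aci for all $m\ge2$ and $d\ge1$. Both edge polynomials split into linear factors, so the generic fiber has $(m-1)!\,\gcd(m,d)!$ components.
\item Let $r=m=p$ be a prime dividing $d$. By \cite[\S4.4]{IVY}, the fixed locus of the symmetry in $\Pic^{g-1}$ of the curve $Q(x^p,y)=0$, of genus $g$, has $p^{2p-2}$ components. The complement of the theta divisor in this locus is the disjoint union of the fibers attached to the classes of $\ue$ modulo permutation and shift. For generic $Q$, Theorem \ref{thm:matrix} shows that exactly $\binom p\mu^2/s(\ue)$ components belong to the class of $\ue$. The components that belong to no class lie inside the theta divisor. For $p=3$, the four classes account for $1+9+9+12=31$ of the $81$ components.
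\end{enumerate}
\end{remark}

\end{document}
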